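# Quantum criticality beyond the local density approximation in the trapped attractive Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quantum critical scaling at the edge of a harmonically trapped, attractive, spin-imbalanced one-dimensional (1D) Fermi gas from its many-body Hamiltonian. Neither the local density approximation nor the thermodynamic Bethe ansatz is used, and the bulk coupling is arbitrary. Unpaired atoms and dimers converge to two independent finite-temperature Airy point processes. This holds for every magnetic field, including the multicritical window in which the outer shell changes from paired to polarized. The known polylogarithmic scaling is the high-temperature limit of our result. We obtain the temperature below which it fails and the scaling functions that replace it.

---

The 1D Fermi gas with contact attraction is exactly solvable in the absence of a trap [1]. In a harmonic trap, the local density approximation (LDA) predicts a partially polarized core whose wings are paired or fully polarized [2]. These shells have been observed in ⁶Li [3].

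Each shell boundary is a quantum critical point. Guan and Ho obtained the critical scaling of the homogeneous gas from a strong-coupling reduction of the thermodynamic Bethe ansatz [4]. Yin, Guan, Chen and Batchelor inserted this equation of state into the LDA [5]. They found that trapped profiles scale with dynamical exponent 2 and correlation length exponent 1/2, so that crossings of the scaled profiles locate the boundaries. The homogeneous theory has since been developed further [6], and the LDA has been compared with quantum Monte Carlo results [7]. At a critical point, however, the correlation length grows as the temperature falls, and the LDA must eventually fail.

For free fermions the LDA is then replaced by the Airy kernel and its thermal extension [8]. Trap-size scaling has been studied for the Hubbard chain [9]. Stéphan gave a heuristic argument, with numerical support, that Airy statistics survive interactions in the Lieb–Liniger gas and the XXZ chain [10]. We know of no such derivation for the attractive Fermi gas. It raises three further problems: the critical particles can be composite, larger clusters must be excluded, and atoms and dimers do not become mutually impenetrable at low density [11].

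Here we prove the edge scaling law for this gas. It covers both vacuum boundaries of Ref. [5] and the multicritical window where all four boundaries meet. It does not cover an inner boundary at a macroscopic distance from the edge. Besides standard operator methods, the proof uses two published results, stated below: a Schur positivity theorem and the characterization of free-fermion equilibrium states.

***The model and the edge limit.—*** Take fermions of mass $m_a$, with up spins at $x_i$ and down spins at $y_j$, in a field $H\ge0$:

$$\mathcal H=\sum_{x\in\{x_i,y_j\}}\Big(-\frac{\hbar^2}{2m_a}\partial_x^2+\frac{m_a\omega_z^2x^2}{2}\Big)-\frac{2\hbar^2}{m_aa_{1D}}\sum_{i,j}\delta(x_i-y_j)-\frac H2(N_\uparrow-N_\downarrow).\tag1$$

The binding energy is $\varepsilon_b=\hbar^2/m_aa_{1D}^2$. Brackets denote the grand canonical state at chemical potential $\mu$ and temperature $T$, or any ground state of $\mathcal H-\mu N$ if $T=0$. Define the cloud radius, edge length and edge energy by

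$$\frac{m_a\omega_z^2R^2}{2}=\mu+\frac{\max(H,\varepsilon_b)}2,\qquad \ell^3=\frac{\hbar^2}{2m_a^2\omega_z^2R},\qquad \varepsilon_\ell=\frac{\hbar^2}{2m_a\ell^2}.\tag2$$

We consider any sequence of parameters for which

$$\kappa=\frac{\ell}{a_{1D}}\to\infty,\quad \frac R\ell\to\infty,\quad \frac T{\varepsilon_\ell}\to\tau\in[0,\infty),\quad \frac{H-\varepsilon_b}{\varepsilon_\ell}\to\eta\in[-\infty,\infty].\tag3$$

The first two conditions hold when $\omega_z\to0$ at fixed $a_{1D}$, $\mu$ and $H$, however weak the attraction. From now on, positions are measured from $R$ in units of $\ell$, and energies in units of $\varepsilon_\ell$.

Put $d_1=(\varepsilon_b-H)_+/2$ and $d_2=(H-\varepsilon_b)_+$. With their limiting values, define for atoms ($M=1$) and dimers ($M=2$)

$$h_M=-M^{-1}\partial_z^2+Mz+d_M,\qquad \gamma_M=(1+e^{h_M/\tau})^{-1}.\tag4$$

At $\tau=0$, $\gamma_M$ projects onto $h_M<0$. If $d_M\to\infty$, that species is omitted and $\gamma_M=0$.

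**Theorem.** *Let $g_\uparrow,g_\downarrow:\mathbb R\to[0,1]$ be piecewise continuous and equal to 1 to the left of some point. In the limit (3),*

$$\Big\langle\prod_ig_\uparrow(x_i)\prod_jg_\downarrow(y_j)\Big\rangle\to\det[1-(1-g_\uparrow)\gamma_1]\;\det[1-(1-g_\uparrow g_\downarrow)\gamma_2].\tag5$$

With $n$ up spins and $m$ down spins, $K=\mathcal H-\mu N$ reads

$$K=q+\sum_z\Big(z+\frac{\ell z^2}{2R}\Big)+D,\qquad q=-\nabla^2-4\kappa\sum_{i,j}\delta(x_i-y_j)+2\kappa^2\min(n,m).\tag6$$

Here $z$ runs over all particles, and

$$D=d_1(n-m)_++d_2\min(n,m)+d_3(m-n)_+,\qquad d_3=\tfrac12[H+\max(H,\varepsilon_b)]\ge\kappa^2 .$$

We list the positions of each spin in decreasing order, and use the same letter for an operator and its quadratic form. Let $\mathcal F(I)$ be the Fock space over an interval $I$, with Dirichlet walls. For a wave function that vanishes whenever a particle is at $s$, $K$ is the sum of the Hamiltonians on the two sides of $s$. Also, $q$ is at least the sum of the two corresponding forms.

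For real Lipschitz functions $G$, and $\chi_j$ with $\sum\chi_j^2=1$, we use the IMS localization formulas [12]

$$q(G\psi)=\mathrm{Re}\,q(G^2\psi,\psi)+\|\psi\nabla G\|^2,\qquad \sum_jq(\chi_j\psi)=q(\psi)+\sum_j\|\psi\nabla\chi_j\|^2.\tag7$$

They also hold for $K$. Constants $c,C>0$ never depend on $\kappa$.

***Exact solutions and an energy inequality.—*** Let $n=p+m$ with $p\ge0$ and $m\ge1$. Consider a configuration $\mathbf z=(\mathbf x,\mathbf y)$ and a configuration $\mathbf z'$ with one particle fewer of each spin. Write $\mathbf z'\prec\mathbf z$ if $x_1>x_1'>x_2>\cdots$ and $y_1>y_1'>y_2>\cdots$. Then

$$a(s)=\#\{x_i>s\}-\#\{x_i'>s\}$$

takes the values 0 and 1, as does the analogous function $b(s)$ for down spins. For smooth $g$, define

$$(\Lambda_gf)(\mathbf z)=\kappa^{n-1/2}\int_{\mathbf z'\prec\mathbf z}e^{-\kappa\mathcal M}g(X)f(\mathbf z')\,d\mathbf z',\qquad \mathcal M=\int|a-b|\,ds,\quad X=\tfrac12\Big(\sum z-\sum z'\Big).\tag8$$

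Recursive kernels of this type are familiar from other integrable systems [13]. We claim that, in the weak sense,

$$q\Lambda_gf=\Lambda_gqf-\tfrac12\Lambda_{g''}f\qquad(f\in H^1_{\rm loc},\ qf\in L^2_{\rm loc}).\tag9$$

To check this, extend all functions antisymmetrically. The up-spin interlacing condition becomes $\det[\theta(x_i-x_j')]$, where $\theta$ is the step function and $x_n'=-\infty$. The same applies to down spins. Give each unprimed coordinate $w_\alpha$ the charge $e_\alpha=1$, and each primed one the charge $-1$. On interlacing configurations,

$$\sum_{\alpha<\beta}e_\alpha e_\beta|w_\alpha-w_\beta|=\int(a+b)(2-a-b)\,ds=\mathcal M.$$

Use the left side to define $G=g(X)e^{-\kappa\mathcal M}$ everywhere. Up to a constant, the kernel is $G$ times the two determinants.

Apply $\Box=\nabla^2-\nabla'^2$. Each term of the determinants is a product of steps $\theta(w-w')$ in disjoint pairs of variables, and $\partial_w^2-\partial_{w'}^2=(\partial_w-\partial_{w'})(\partial_w+\partial_{w'})$. The last factor annihilates the step. On $w=w'$ it also annihilates $G$, because the two charges cancel. Hence $\Box$ passes through the determinants. The contributions to $\Box G$ are as follows.

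- Kinks between a primed and an unprimed coordinate contribute nothing.
- Kinks between like spins on the same level are removed by the determinants.
- The other kinks give $-4\kappa\sum\delta(x_i-y_j)G+4\kappa\sum\delta(x_i'-y_j')G$.
- Elsewhere each partial derivative of $\mathcal M$ is $\pm1$, so the two extra unprimed coordinates give $2\kappa^2G$.
- The factor $g$ gives $g''/2$. Its cross term vanishes because $\mathcal M$ is translation invariant.

This is (9) for the kernel. A derivative of a step can be transferred to its partner variable and integrated by parts. Thus $\Lambda_g$ and its adjoint preserve local $H^1$ regularity, and (9) extends from smooth functions by density.

Now iterate over chains $\mathbf t=\mathbf z^{(0)}\prec\cdots\prec\mathbf z^{(m)}=\mathbf z$, where $\mathbf t$ consists of $p$ up spins. Let $u(\mathbf t;Z_1,\dots,Z_m)$ be a finite sum of products of two Slater determinants of smooth functions, one in $\mathbf t$ and one in $\mathbf Z$. With $\Delta(\mathbf Z)=\prod_{i<j}(Z_i-Z_j)$, set

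$$Uu=\frac1{m!}\int\prod_{l=1}^m\big(\kappa^{p+l-1/2}e^{-\kappa\mathcal M_l}\big)\,[\Delta(\partial_{\mathbf Z})u](\mathbf t;X_1,\dots,X_m),\tag{10}$$

where all lower levels are integrated. For $m=0$, $U$ is the identity. By (9),

$$qUu=Uq_0u,\qquad q_0=-\nabla_{\mathbf t}^2-\tfrac12\nabla_{\mathbf Z}^2.\tag{11}$$

Despite the derivatives in (10), $U$ preserves positivity:

**(P)** *If $u\ge0$ for all ordered $\mathbf t$ and $\mathbf Z$ in an open interval containing the coordinates of $\mathbf z$, then $Uu(\mathbf z)\ge0$.*

The reason is that (10) is a continuum limit of Lascoux–Leclerc–Thibon polynomials [14]. Fix two skew shapes, and let $\mathsf T$ be a pair of semistandard tableaux of these shapes with entries at most $m$. Label diagonals by row minus column. Let $A_i$ and $B_i$ be the sets of entries on diagonal $i$ of the two tableaux, and put

$$\mathrm{inv}\,\mathsf T=\sum_i\#\{(\alpha,\beta)\in A_i\times B_i:\alpha>\beta\}+\sum_i\#\{(\alpha,\beta)\in A_i\times B_{i+1}:\alpha<\beta\}.$$

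Let $\xi^{\mathsf T}$ be the product of $\xi_l$ over all entries $l$. The Schur positivity theorem [15] states that

$$\sum_{\mathsf T}w^{\mathrm{inv}\,\mathsf T}\xi^{\mathsf T}=\sum_\lambda c_\lambda(w)\,s_\lambda(\xi_1,\dots,\xi_m),\tag{12}$$

where $s_\lambda$ are Schur polynomials and each $c_\lambda$ is a polynomial with nonnegative coefficients.

Discretize positions on a mesh $h$, with origin $s_0$ to the left of $\mathbf z$. Each spin component of each level becomes a partition. For fixed $\mathbf t$ and $\mathbf z$, the chains are the pairs of tableaux of shapes $\mathbf x/\mathbf t$ and $\mathbf y$. The number of entries $l$ is $2(X_l-s_0)/h$.

Up to boundedly many cells, the entry $l$ occupies the diagonals where $a_l=1$ in the first tableau, and those where $b_l=1$ in the second. Also, $B_{i+1}=B_i$ for all but boundedly many $i$. Therefore

$$\mathrm{inv}\,\mathsf T=\sum_i(|A_i||B_i|-|A_i\cap B_i|)+O(1),\qquad \sum_l\mathcal M_l=h\sum_i(|A_i|+|B_i|-2|A_i\cap B_i|)+O(h).$$

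The sizes $|A_i|$ and $|B_i|$ depend only on the shapes. For $w=e^{-2\kappa h}$, the weight $w^{\mathrm{inv}\,\mathsf T}$ is thus a positive constant times $e^{-\kappa\sum\mathcal M_l}[1+O(h)]$.

Multiply (12) by $\Delta(\xi)$, and replace each monomial $\xi^\alpha$ by $u(\mathbf t;s_0+h\alpha/2)$. By the determinant formula for $s_\lambda$, the right side becomes $m!\sum_\lambda c_\lambda u$, with $u$ evaluated at the ordered points $Z_j=s_0+h(\lambda_j+m-j)/2$. Every contributing $\lambda$ is the weight of some $\mathsf T$, so these points lie within $O(h)$ of the convex hull of $\mathbf z$. The right side is therefore nonnegative for small $h$. On the left, $\Delta(\xi)$ becomes a finite-difference version of $\Delta(\partial_{\mathbf Z})$. Summing over $\mathbf t$ with the appropriate positive constants gives a Riemann sum for (10). This proves (P).

Apply (P) to

$$u=\prod_{i<j}\sin\frac{\pi(t_i-t_j)}{2W}\;\prod_{i<j}\sin\frac{\pi(Z_i-Z_j)}{2W}\;\cos\frac{\pi(\bar t-\bar Z)}{4W}.$$

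Bars denote averages, and the cosine is omitted if $pm=0$. This is an eigenfunction of $q_0$ with eigenvalue

$$E=\frac{\pi^2}{12W^2}\Big[p^3-p+\frac{m^3-m}2\Big]+\frac{\pi^2}{16W^2}\Big(\frac1p+\frac1{2m}\Big),$$

where the last term is omitted with the cosine.

On ordered configurations of diameter below $3W/2$ we have $u\ge\epsilon\Delta(\mathbf t)\Delta(\mathbf Z)$ for some $\epsilon>0$. The image of the latter function under $U$ is strictly positive by (10). Hence $\Theta=Uu$ is a positive solution of $q\Theta=E\Theta$ in that region, and for $\psi$ supported there,

$$q(\psi)-E\|\psi\|^2=\int\Theta^2|\nabla(\psi/\Theta)|^2\ge0.$$

Spin reversal covers $n<m$. We conclude that $q\ge0$ always, and that

$$q(\psi)\ge c\,k^3W^{-2}\|\psi\|^2\tag{13}$$

for $k$ particles confined to diameter $W$. The only exceptions to (13) are a single atom and a single opposite-spin pair.

***Cutting the cloud.—*** We need to divide the gas without breaking dimers. In a given window, place consecutive disjoint slots with centres $s_j$ and half-widths $\delta_j\propto j^{-9/8}$, for $j\ge1$. Choose $0\le\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$, and define

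$$f_j=\sum_z\varphi\Big(\frac{z-s_j}{\delta_j}\Big),\qquad\vartheta_j=\frac\pi2\big[1-(1-f_j)_+^{16}\big],\qquad\chi_j=\cos\vartheta_j\prod_{i<j}\sin\vartheta_i.\tag{14}$$

Then $\sum\chi_j^2=1$. The function $\chi_j$ vanishes if a particle is at $s_j$, or if one of the first $j-1$ slots is empty.

Since $\varphi'^2\le C\varphi$, Young's inequality gives

$$|\nabla\vartheta_j|^2\le Cj^{9/4}(\cos^2\vartheta_j)^{15/16}\le C(j^{5/2}\cos^2\vartheta_j+j^{-3/2}).$$

Consequently, for any particle number,

$$\sum_j|\nabla\chi_j|^2=\sum_j|\nabla\vartheta_j|^2\prod_{i<j}\sin^2\vartheta_i\le C\sum_jj^{5/2}\chi_j^2.\tag{15}$$

Let $N_I$ count the particles in a unit interval $I$. Cut in both adjacent unit intervals, numbering the slots outwards. In the piece with indices $j,j'$, the middle region has length at most 3 and contains $k\ge\max(N_I,j-1,j'-1)$ particles. Its energy is at least $ck^3-C$ by (13), which dominates the cost (15). Thus

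$$N_I^3\le C(1+q).\tag{16}$$

Put $Q^\circ=q+\sum|z|$. Use (16) on the unit intervals of $[-b,b]$, and bound the remaining particle number by $\sum|z|/b$. A normalized $k$-particle state with $Q^\circ(\psi)=E$ then obeys $k\le Cb(1+E)^{1/3}+E/b$. Optimizing $b$ gives

$$N^{3/2}\le C(1+Q^\circ).\tag{17}$$

***Atoms and dimers at low density.—*** Let $\mathcal F_0(I)$ be the space of wave functions $u(\mathbf t;\mathbf Z)$ of atoms and dimers, ordered within each species. For continuous $u$ with compact support away from all coincidences, put

$$Ju=\kappa^{m/2}u(\mathbf t;\mathbf Z)\,e^{-\kappa\sum|r_j|}.$$

The constituents of dimer $j$ are at $Z_j\pm r_j/2$, and $Ju$ is set to zero if some $|r_j|>\kappa^{-1/2}$.

We write $\psi_\kappa\to\psi$ if $\limsup_\kappa\|\psi_\kappa-Ju\|$ tends to zero as $u\to\psi$ in $L^2$. This is the usual convergence in varying Hilbert spaces [16], and it preserves scalar products. In steps (i)–(iii), the numbers $n\ge m$ and a bounded interval are fixed.

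*(i) Every sequence with bounded $\|\psi_\kappa\|^2+q(\psi_\kappa)$ has a convergent subsequence.*

Order all particles by position. Let $\mathcal S$ be a set of at least two consecutive indices. Let $P_{\mathcal S}(\delta)$ be the squared norm of $\psi_\kappa$ on the set where these particles have diameter below $\delta$. If $|\mathcal S|=2$, require also that their spins be equal.

Take a cutoff $0\le G\le1$ with $|\nabla G|\le C/\delta$, carrying the same spin restriction. Let it equal 1 when the diameter is at most $\delta$ and the adjacent gaps are at least $2\delta$. Let it vanish when the diameter exceeds $2\delta$ or an adjacent gap is below $\delta$.

By (13), $q(G\psi)\ge c\delta^{-2}\|G\psi\|^2$. Formula (7), with the partition $G/\sqrt2$ and $(1-G^2/2)^{1/2}$, gives $q(G\psi)\le2q(\psi)+2\|\psi\nabla G\|^2$. Therefore

$$P_{\mathcal S}(\delta)\le C\delta^2+C[P_{\mathcal S}(2\delta)-P_{\mathcal S}(\delta)]+C\sum_{\mathcal S'\supsetneq\mathcal S}P_{\mathcal S'}(4\delta).$$

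Move the negative term to the left. Downward induction on $|\mathcal S|$ then gives $\lim_{\delta\to0}\limsup_\kappa P_{\mathcal S}(\delta)=0$.

Next use a partition of unity that classifies each gap as smaller than $\delta/2$ or larger than $\delta/4$. Apart from the negligible sets just considered, each piece consists of separated single atoms and opposite-spin pairs. It has bounded energy for fixed $\delta$.

On such a piece, $q$ is the kinetic energy of the cluster centres, plus $2\kappa^2$ for each single down spin, plus $-2\partial_r^2-4\kappa\delta(r)+2\kappa^2$ for each pair. The last operator has ground state $e^{-\kappa|r|}$ at zero energy, and a gap $2\kappa^2$. So single down spins disappear, the pairs enter their ground state, and the wave function of the centres is bounded in $H^1$. Rellich's theorem, followed by $\delta\to0$, proves (i).

*(ii) On every bounded interval, $Uu\to u$.*

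With the other variables fixed, $\mathcal M\ge0$ is piecewise linear in each up-spin coordinate, with slopes $\pm1$ and boundedly many pieces. Each such integration of $e^{-\kappa\mathcal M}$ gives at most $C/\kappa$. Hence $\int e^{-\kappa\mathcal M}d\mathbf z'\le C\kappa^{1-n}$ and $\int e^{-\kappa\mathcal M}d\mathbf z\le C\kappa^{-n}$. By the Schur test, $\Lambda_g$ is uniformly bounded.

In $\langle Jv,\Lambda_gJu\rangle$, rescale by $\kappa$ the $2m-1$ pair separations and the $p$ differences $t_i-t_i'$. Dominated convergence applies, since $\mathcal M\ge0$ and $\mathcal M\ge\sum|t_i-t_i'|-\sum|r|$.

For generic centres and large $\kappa$, interlacing means that the dimers interlace and that each $t_i-t_i'$ has a prescribed sign. Then $\mathcal M=\sum|t_i-t_i'|+\sum|r|$. The $p+2m-1$ rescaled integrals each give $1/\kappa$, which cancels the prefactors. The matrix element therefore tends to that of

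$$(\Lambda_g^0u)(\mathbf t;\mathbf Z)=\int_{\mathbf Z'\prec\mathbf Z}g\Big(\sum Z-\sum Z'\Big)u(\mathbf t;\mathbf Z')\,d\mathbf Z'.$$

By (9) and (7), the iterates in (10) have locally bounded energy. Step (i) thus upgrades this convergence to strong convergence at each level.

Finally, iterating $\Lambda^0$ with $g_l(X)=e^{\lambda_lX}$ gives $\det[e^{\lambda_iZ_j}]/\Delta(\lambda)$. This is the continuum form of the determinant formula for Schur polynomials. The factor $\Delta(\partial_{\mathbf Z})/m!$ in (10) therefore returns $u$.

*(iii) If $\psi_\kappa\to\psi$, then $q_0(\psi)\le\liminf q(\psi_\kappa)$. Every $\psi$ of finite energy is the limit of a sequence with $q(\psi_\kappa)\to q_0(\psi)$.*

Here $q_0$ has Dirichlet conditions at the walls and at coincidences within each species. There is no condition between atoms and dimers.

Take $u$ with compact support, and let $\chi=\prod_z\zeta(z)$ be a smooth compactly supported cutoff equal to 1 on that support. By (7), (11) and (ii), $q(\chi Uu)\to q_0(u)$. Choosing $u$ and $\zeta$ inside the interval proves the second assertion on a form core, and hence in general.

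For the first assertion, allow $u$ anywhere on the line and take $\zeta=1$ also near the interval. Then

$$q(\chi Uu,\psi_\kappa)=\langle Uq_0u,\psi_\kappa\rangle\to\langle q_0u,\psi\rangle.$$

Cauchy–Schwarz gives $|\langle q_0u,\psi\rangle|^2\le q_0(u)\liminf q(\psi_\kappa)$. So the antisymmetric extension of $\psi$, continued by zero, lies in $H^1$ and obeys the stated bound.

*(iv) For every $\beta>0$, uniformly in $\kappa$,*

$$\mathrm{tr}_{\mathcal F(\mathbb R)}\,e^{-\beta Q^\circ}\le C_\beta.\tag{18}$$

Let $\mathcal N_k(E)$ be the supremum over $\kappa>0$ of the number of $k$-particle eigenvalues of $q$ not exceeding $E$ on the unit interval. It vanishes unless $k^3\le C(1+E)$. It is finite by (i) and (iii) for $\kappa\to\infty$, and by Rellich's theorem for bounded $\kappa$.

Cut in the window $[0.4,0.6]$. There are at most $k+1$ pieces, and the cost is at most $C(k+1)^{5/2}=O(E^{5/6})$. Each side has length at most $0.6$, so rescaling it to unit length multiplies energies by at most $0.36$. For large $E$, the min–max principle gives

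$$\mathcal N_k(E)\le E\max_{k_1+k_2=k}\mathcal N_{k_1}(E/2)\,\mathcal N_{k_2}(E/2).$$

Since $\mathcal N_0=1$, induction over dyadic ranges of $E$ yields $\mathcal N_k(E)\le\exp[Ck\ln^2(2+E)]$.

On the spectral subspace $Q^\circ\le E$, with $E\ge1$, a cutoff to $\max|z|\le4E$ retains half the squared norm at a bounded energy cost. The $k$-particle part of this subspace thus has dimension at most $\mathcal N_k(CE^3)$. By (17), $k\le CE^{2/3}$. This proves (18), and shows that the Gibbs state exists.

We now include the potential. On $\mathcal F(s,\infty)$, with $s$ in a bounded range, (17) lets us add a constant so that

$$Q=K+C\ge\tfrac12Q^\circ+D+1.$$

Let $K_0$ be the free Hamiltonian on $\mathcal F_0(s,\infty)$ built from $h_1$ and $h_2$, and put $Q_0=K_0+C$.

A bound on $Q$ makes large particle numbers and distant positions uniformly improbable. It also eliminates the sectors in which $D\to\infty$. Cutting off the largest coordinate at a distance $b$ costs only $O(b^{-2})$. Thus (i) and (iii) hold for $Q$ and $Q_0$ on these Fock spaces.

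Call a convergent sequence *bounded* if $Q(\psi_\kappa)$ is bounded, and *sharp* if $Q(\psi_\kappa)\to Q_0(\psi)$. We need two consequences of (i) and (iii). First, minimizing $Q(\phi)-2\,\mathrm{Re}\langle\psi_\kappa,\phi\rangle$ shows that $Q^{-1}\psi_\kappa\to Q_0^{-1}\psi$ whenever $\psi_\kappa\to\psi$. Second,

$$Q(\phi_\kappa,\psi_\kappa)\to Q_0(\phi,\psi)\qquad\text{if $\phi_\kappa$ is sharp and $\psi_\kappa$ is bounded.}\tag{19}$$

To see this, apply (iii) to $\phi_\kappa+\epsilon\psi_\kappa$ and let the complex number $\epsilon$ tend to zero.

***The equilibrium state at the edge.—*** Let $\varrho$ be the equilibrium state and $F$ its free energy. Cut in the window $(-L-1,-L)$, numbering the slots from right to left. Let $\sigma_j$ be the partial trace of $\chi_j\varrho\chi_j$ over the region left of $s_j$. Write $S(\sigma)=-\mathrm{tr}\,\sigma\ln\sigma$.

Pinching increases entropy, so $S(\varrho)\le\sum_jS(\chi_j\varrho\chi_j)$. Apply (7) and subadditivity of entropy to each piece. Each normalized left marginal is a trial state for the whole system, so its free energy is at least $F$. The extensive terms cancel, leaving

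$$\sum_j[\mathrm{tr}\,K\sigma_j-TS(\sigma_j)]\le C\sum_jj^{5/2}\,\mathrm{tr}\,\sigma_j.$$

By (16), $j^3\,\mathrm{tr}\,\sigma_j\le C\,\mathrm{tr}\,Q\sigma_j$. Since $T$ is bounded, (18) and the Gibbs variational principle give

$$T\sum_jS(\sigma_j)\le\sum_j\mathrm{tr}(Q/2+j)\sigma_j+C.$$

Together these inequalities imply

$$\sum_j\mathrm{tr}\,(Q+j^3)\sigma_j\le C_L,\tag{20}$$

however many particles the cloud contains.

Diagonalize $\sigma_j=\sum_l|\psi_{jl,\kappa}\rangle\langle\psi_{jl,\kappa}|$, in order of decreasing eigenvalue. By (20) and (18), the tails of $\sum_{j,l}\|\psi_{jl,\kappa}\|^2$ are uniformly small. Pass to a subsequence along which all these vectors converge, for all integers $L\ge1$. The limits satisfy $\sum Q_0(\psi_{jl})\le C_L$. They define a normal state

$$\Omega_L(A)=\sum_{j,l}\langle\psi_{jl},A\psi_{jl}\rangle$$

on the bounded operators of $\mathcal F_0(-L,\infty)$.

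To identify this state, take a second partition $\chi_i'$ in a window $(-L'-1,-L')$, with $L'+1\le L$ and cut points $s_i'$. Consider test operators

$$A_\kappa=\sum_{i\le i_0}\chi_i'\,(B_{i,\kappa}\otimes1)\,\chi_i'.\tag{21}$$

Here $B_i$ is a finite linear combination of operators $|u\rangle\langle v|$, with $u$ and $v$ eigenvectors of $Q_0$ on $(s_i',\infty)$. To obtain $B_{i,\kappa}$, replace $u$ by $Q^{-1}\tilde u_\kappa$, where $\tilde u_\kappa\to Q_0u$ lies in the same sector, and treat $v$ likewise. Then $B_{i,\kappa}$, its adjoint and $[K,B_{i,\kappa}]$ are uniformly bounded and converge strongly.

On $\mathcal F(s_j,\infty)$, each factor in (21) maps bounded sequences to bounded sequences and sharp sequences to sharp sequences. For $\chi_i'$ this follows from (7) and (19). Its smoothness and symmetry in all coordinates ensure that $|\nabla\chi_i'|^2$ tends to the squared gradient appropriate to $q_0$. For $B$ it follows from (19) and the identity $Q(B\psi)=Q(B^*B\psi,\psi)+\langle B\psi,[K,B]\psi\rangle$.

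Define

$$\mathcal D_\kappa(\psi)=K(A_\kappa\psi)-\mathrm{Re}\,K(A_\kappa^*A_\kappa\psi,\psi),$$

which is the form of $\mathrm{Re}\,A_\kappa^*[K,A_\kappa]$. For real $G$, positivity of $Q(e^{itG}\psi)$ at all real $t$ gives

$$|\langle\psi,[K,G]\psi\rangle|\le2\|\nabla G\|_\infty\,Q(\psi)^{1/2}\|\psi\|.$$

Polarization and the Leibniz rule then give

$$|\mathcal D_\kappa(\psi)|\le C[\epsilon Q(\psi)+\epsilon^{-1}\|\psi\|^2],\qquad0<\epsilon\le1.\tag{22}$$

Any bounded sequence is a sharp sequence plus a bounded sequence tending to zero. The remainder contributes nothing to $\mathcal D_\kappa$, by (22), and the cross terms vanish by (19). Thus $\mathcal D_\kappa(\psi_\kappa)\to\mathcal D_0(\psi)$ for every bounded sequence, where $\mathcal D_0$ is the corresponding form of the free theory.

The outer functions $\chi_j$ and $|\nabla\chi_j|^2$ commute with $A_\kappa$. Their localization errors therefore cancel exactly between the two terms of $\mathcal D_\kappa$. The Hamiltonian to the left of $s_j$ cancels as well. Controlling the tails by (20) and (22), we obtain

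$$\langle\mathcal D_\kappa\rangle=\sum_{j,l}\mathcal D_\kappa(\psi_{jl,\kappa})\to\sum_{j,l}\mathcal D_0(\psi_{jl}).\tag{23}$$

The expectations of $A_\kappa$, $A_\kappa^*A_\kappa$ and $A_\kappa A_\kappa^*$ converge in the same way.

Any bounded operator $A$ on $\mathcal F_0(-L',\infty)$ can be approximated by the limits of (21). Take $B_i=\Pi A\Pi$, where $\Pi$ is the spectral projection onto $Q_0\le E$ on $(s_i',\infty)$. As $E\to\infty$ the test operator tends strongly to $A\sum_{i\le i_0}\chi_i'^2$, and as $i_0\to\infty$ this tends to $A$. Since $\langle A_\kappa\rangle$ does not depend on $L$, the states $\Omega_L$ agree on $A$ for all $L\ge L'+1$. They therefore define one locally normal state $\Omega$.

Identify each ordered species with free fermions, counting signs from the right. A creation operator supported in $(s,\infty)$ then acts only on the Fock space of that half-line. So $\Omega$ is a state on the tensor product $\mathfrak A_1\otimes\mathfrak A_2$ of two fermion algebras.

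Let $A$ be a polynomial in creation and annihilation operators with wave functions in $C_c^\infty(-L',\infty)$. Then $[K_0,A]$ is bounded, and $[K_0,\Pi A\Pi]=\Pi[K_0,A]\Pi$. The limit $E\to\infty$ therefore also holds strongly on the form domain, with uniform bounds.

The same is true of the limit $i_0\to\infty$. Indeed, the remainder $\sum_{i>i_0}\chi_i'^2$ eventually vanishes in each particle-number sector. Its squared gradient is at most $4\sum_i|\nabla\chi_i'|^2\le CQ_0$, by (15) and the limit of (16). Thus the right side of (23) tends to $\mathrm{Re}\,\Omega(A^*[K_0,A])$.

Jensen's inequality in the eigenbasis of $K$ gives

$$\langle\mathcal D_\kappa\rangle\ge T\langle A_\kappa^*A_\kappa\rangle\ln\frac{\langle A_\kappa^*A_\kappa\rangle}{\langle A_\kappa A_\kappa^*\rangle},$$

with right side zero at $T=0$. The function $a\ln(a/b)$ is lower semicontinuous and at least $a-b$. Taking the limits above therefore yields

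$$\mathrm{Re}\,\Omega(A^*[K_0,A])\ge\tau\,\Omega(A^*A)\ln\frac{\Omega(A^*A)}{\Omega(AA^*)}.\tag{24}$$

Replacing $A$ by $1+\epsilon A$, with small complex $\epsilon$, shows that $\Omega([K_0,A])=0$. The expectation on the left of (24) is thus real. Since $C_c^\infty(\mathbb R)$ is a core for $h_M$, our polynomials form a core for the generator of the free dynamics on the whole line.

We use the following standard results [17]. For $\tau>0$, inequality (24) on the domain of the generator is equivalent to the Kubo–Martin–Schwinger (KMS) condition. For $\tau=0$, it defines a ground state. The free Fermi dynamics generated by $h$ has exactly one KMS state, the quasi-free state with one-body matrix $(1+e^{h/\tau})^{-1}$. If zero is not an eigenvalue of $h$, it also has exactly one ground state, the filled Fermi sea, which is pure.

The operators $h_M$ have purely continuous spectrum, so both marginals of $\Omega$ are determined. At $\tau=0$ they are pure, and $\Omega$ is their product. At $\tau>0$, for positive $B\in\mathfrak A_2$, the functional $A\mapsto\Omega(A\otimes B)$ satisfies the KMS condition on $\mathfrak A_1$. It is then proportional to the unique KMS state, so $\Omega$ is again a product.

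The observable in (5) acts in the limit as $\prod g_\uparrow(t_i)\prod(g_\uparrow g_\downarrow)(Z_j)$. Its expectation in this quasi-free product state is the product of the two Fredholm determinants. The limit does not depend on the subsequence, which proves the theorem. ∎

***Quantum criticality beyond the LDA.—*** Equations (16) and (20) bound the third moments of local particle numbers. The densities therefore converge after integration against continuous test functions of compact support, and so do their spatial derivatives in the sense of distributions. In physical units, $\ell(n_\uparrow-n_\downarrow)\to\rho_1$ and $\ell n_\downarrow\to\rho_2$, where

$$\rho_M(z)=M^{2/3}\int_{-\infty}^\infty\frac{\mathrm{Ai}^2(M^{2/3}z+s)}{1+e^{(d_M-M^{1/3}s)/\tau}}\,ds.\tag{25}$$

These are the free-fermion edge profiles [8] for masses $m_a$ and $2m_a$. The bulk coupling enters only through $R$ and $\eta$.

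The LDA scaling functions are recovered at large $\tau$. The diagonal of $e^{-th_M}$ is $(M/4\pi t)^{1/2}e^{-t(Mz+d_M)+Mt^3/12}$. With $y=(Mz+d_M)/\tau$, the Mellin representation of the Fermi function gives

$$\rho_M=\sqrt{\frac{M\tau}{4\pi}}\int_{\mathrm{Re}\,s=1/2}\frac{ds}{2i\sin\pi s}\,s^{-1/2}e^{-sy+Ms^3/(12\tau^3)}.$$

On this contour $\mathrm{Re}\,s^3\le1/8$, so Taylor's theorem applies. At fixed $y$,

$$\rho_M=-\sqrt{\frac{M\tau}{4\pi}}\Big[\mathrm{Li}_{1/2}(-e^{-y})+\frac{M}{12\tau^3}\mathrm{Li}_{-5/2}(-e^{-y})+O(\tau^{-6})\Big].\tag{26}$$

The first term is the $\sqrt T$ scaling of Refs. [4,5]. The second is the leading correction due to the trap. Curves of density divided by $\sqrt T$ therefore cross at the critical point only when

$$T\gg\varepsilon_\ell=2^{-1/3}\hbar\omega_z(R/a_z)^{2/3},\qquad a_z=\sqrt{\hbar/m_a\omega_z}.$$

At lower temperatures the density of each species at its LDA boundary saturates at $M^{2/3}\mathrm{Ai}'(0)^2/\ell$ instead of vanishing. In that range, Eq. (25) is the form to use for locating the boundary.

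Taking $g_\uparrow$ and $g_\downarrow$ to be step functions in (5) gives the distribution of the outermost particle. At $\tau=0$,

$$\mathrm{Prob}(z_{\max}<z)\to F_2(z+d_1)\,F_2\big(2^{2/3}(z+d_2/2)\big),\tag{27}$$

where $F_2$ is the Tracy–Widom distribution [18].

For fixed $H<\varepsilon_b$ only the dimer factor remains, and for fixed $H>\varepsilon_b$ only the atomic factor remains. These are the boundaries $\mu_{c2}$ and $\mu_{c1}$ of Ref. [5]. The change of outer shell, which the LDA places at the critical polarization $P_c$, is rounded over a field range of order $\varepsilon_\ell$. Within that range, Eq. (25) also describes the inner boundary: $\mu_{c4}$ at $z=-d_1$ when $\eta<0$, and $\mu_{c3}$ at $z=-d_2/2$ when $\eta>0$. The two species then occupy the same region and remain statistically independent.
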